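\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=28mm]{geometry}

\title{\textsc{Gluing and cutting cube tilings of arbitrary period\\ up to dimension six}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemat}{\sc Lemma}
\newtheorem{tw}{\sc Theorem}
\newtheorem{st}{\sc Statement}
\newtheorem{wn}{\sc Corollary}
\newtheorem{nap}{\sc Example}

\def\proof{\noindent\textit{Proof.\,\,\,}}
\def\qed{\hfill$\square$\medskip}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
Let $m_1,\dots,m_d\geq 2$ be integers, and consider tilings of the torus $\er^d/(m_1\zet\times\dots\times m_d\zet)$ by translates of the unit cube. A column is a ring of $m_i$ cubes which differ only in the $i$th coordinate. It can be glued into one piece and cut again at other places, that is, shifted along its axis, without disturbing the remaining cubes. We show that for $d\leq 6$ and arbitrary $m_1,\dots,m_d$ any tiling can be turned into any other by such shifts. For $m_1=\dots=m_d=2$ this is a theorem of Kisielewicz, obtained with the help of extensive computations. The proof given here uses no computer. For $d\geq 8$ the assertion is false for all periods. Dimension seven remains open.
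\end{abstract}

\section{Introduction}

For $i\in[d]=\{1,\dots,d\}$ let $S_i$ be a finite set of {\it letters}, divided into {\it classes} of the same size $m_i\geq2$. The class of a letter $s$ is denoted by $\cl s$, and $s\perp t$ means that $s$ and $t$ are different letters of one class. Elements $v=v_1\ldots v_d$ of $S_1\times\dots\times S_d$ are {\it words}. Two words are {\it dichotomous}, $v\perp w$, if $v_i\perp w_i$ for some $i$; otherwise they {\it meet}. They are {\it twins at the position $i$} if $v_i\perp w_i$ and all their other letters coincide. A {\it code} is a set of pairwise dichotomous words, and a {\it cube tiling code} is a code with $m_1\cdots m_d$ words. A cube tiling code is {\it simple} if it is a product of $d$ classes.

A word together with all its twins at the position $i$ is a {\it column at $i$}. The $i$th letters of a column run through one class. To {\it shift} the column is to replace this class by another one. Codes $V,W$ are {\it strongly equivalent}, $V\approx W$, if a sequence of shifts of columns leads from $V$ to $W$. If all $m_i$ are equal to $2$, then a column is a twin pair, and a shift is the operation of gluing and cutting from \cite{Kgl}.

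These notions describe periodic tilings. Keller \cite{Ke} proved that if $[0,1)^d+T$ is a tiling of $\er^d$, then any two distinct vectors of $T$ differ by a non-zero integer in some coordinate (see also \cite[Theorem 1]{LP}). Take $\er/m_i\zet$ as the $i$th alphabet, with the cosets of $\zet$ as classes. By Keller's theorem and a count of volumes, the tilings of the torus $\er^d/(m_1\zet\times\dots\times m_d\zet)$ by unit cubes are exactly the cube tiling codes. A shift slides a ring of $m_i$ cubes along its axis. Two tilings use only finitely many classes, so nothing is lost by working with finite alphabets.

\begin{nap}{\rm
Let $d=2$, let the classes be $\{0,1,2\}$ and $\{a,b,c\}$, and let
$$
V=\{00,01,02,\;10,11,12,\;2a,2b,2c\}.
$$
The words $00$ and $10$ are twins at the first position, but they cannot be moved in this direction, since the third word $20$ of their column is missing. After the shift $\{2a,2b,2c\}\to\{20,21,22\}$ the code is simple, and every line of it is a column.}
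\end{nap}

\medskip
{\bf Question 1.} {\it For which $d$ and $m_1,\dots,m_d$ are all cube tiling codes strongly equivalent?}

\medskip
For period $2$ and two classes at each position the question is due to Dutour Sikiri\'c, Itoh and Poyarkov \cite{DIP}, who answered it positively for $d\leq4$. Mathew, \"Osterg\aa rd and Popa \cite{Ost} settled $d=5$. Kisielewicz removed the restriction on the number of classes \cite{Kii} and then proved the case $d=6$ \cite{Kgl}; an application to generalized domino tilings is given in \cite{Kdom}. All these results concern period $2$. The proof for $d=6$ rests on a computer classification of codes with at most $15$ words in dimension five. That approach is tied to period $2$, because for larger periods there is no bound on the size of the codes to be examined.

A positive answer implies that every tiling of the torus has a column, so Question 1 is related to Keller's conjecture. Every cube tiling of $\er^d$ contains two cubes with a common facet if $d\leq6$ (Perron \cite{P}) or $d=7$ (Brakensiek, Heule, Mackey and Narv\'aez \cite{BHM}), but not if $d\geq8$ (Lagarias and Shor \cite{LS} for $d\geq 10$, Mackey \cite{M}). \L ysakowska and Przes\l awski \cite{LP} showed that for $d\leq6$ every cube tiling contains a whole column.

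We remove the assumption on the period from the main theorem of \cite{Kgl}:

\begin{tw}\label{main}
Let $d\leq6$ and $m_1,\dots,m_d\geq2$. Any two cube tiling codes in $S_1\times\dots\times S_d$ are strongly equivalent.
\end{tw}

The proof is self-contained. It uses no computations and none of the results just listed, so for period $2$ it also replaces the computer-assisted argument of \cite{Kgl}. For $d\geq8$ the theorem fails for all periods (Statement \ref{eight}). We have not been able to decide the case $d=7$, which is Problem 1 of \cite{Kgl}.

The idea is to enlarge a simple part of the code instead of classifying small codes. We show that, in a counterexample, a word which has neighbours in two directions can always be brought into the code without disturbing the simple part to which it is added (Lemma \ref{ext4}). This makes a three-dimensional simple part grow until the code falls into layers. The same lemma produces the three-dimensional part to start from.

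Several ingredients come from earlier work. The boxes of Section 2 extend the equicomplementary realization of Kisielewicz and Przes\l awski \cite{KP}. Equalizing layers, gluing inside covers and discarding common words are taken from \cite{Kgl}. Non-layered tilings of $\er^3$ are described in \cite{L}. The three-dimensional configuration called here a knot is, for period $2$, part of the basic code of \cite{LS}. Playing such a configuration against another one on the three remaining positions belongs to Perron's method, as in \cite[Lemma 1]{LP}.

\section{Basic notions on codes}

\subsection{Boxes, layers and slabs}

A {\it point} is a sequence $\xi=(\xi_1,\dots,\xi_d)$ in which $\xi_i\subset S_i$ contains exactly one letter of each class. A word $v$ {\it contains} $\xi$ if $v_i\in\xi_i$ for all $i$. The set of these points is the box $\breve v$. Each box has the fraction $1/(m_1\cdots m_d)$ of all points, and two boxes are disjoint if and only if the words are dichotomous. Hence a code is a cube tiling code if and only if its boxes cover all points. The union of the boxes of a code is its {\it region}. Codes with the same region are {\it equivalent}. A shift turns a code into an equivalent code.

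For $A\subset[d]$ we write $v_A$ for the part of $v$ on the positions $A$, and $x\times y$ for the word composed of two parts on complementary sets of positions. If $y$ is a word on the positions outside $A$, then
$$
V^y=\{x\colon x\times y\in V\}
$$
is a code on $A$, and shifts in $V^y$ are shifts in $V$. If $y$ is a single letter, $V^y$ is a {\it layer} of $V$. If $V^y$ is a cube tiling code, we say that $V$ has a {\it slab} of dimension $|A|$ at $y$.

Let $V$ be a cube tiling code, and let $\eta$ be a point on the positions outside $A$. The {\it section} of $V$ at $\eta$ consists of the words $v_A$ for those $v\in V$ whose remaining part contains $\eta$. It is a cube tiling code, and it includes $V^y$ whenever $y$ contains $\eta$. For $A=\{i\}$ this says that the words meeting a given line in the $i$th direction carry all letters of one class, the {\it class of the line}. Consequently, layers $V^s,V^t$ with $s\perp t$ are equivalent. A code is {\it layered at $i$} if all its $i$th letters belong to one class.

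Simple codes are clearly strongly equivalent to each other. Call a cube tiling code {\it good} if it is strongly equivalent to a simple one, and {\it bad} otherwise. We have to show that there are no bad codes for $d\leq6$. For $d=1$ this is trivial.

\begin{lemat}\label{layers}
Assume that there are no bad codes in dimension $d-1$. Let $V$ be a cube tiling code in dimension $d$, and let $i\in[d]$. Suppose that for every class $c\subset S_i$ except at most one, the layers $V^s$, $s\in c$, are strongly equivalent. Then $V$ is good. In particular, layered cube tiling codes are good.
\end{lemat}
\proof
Fix a class $c_0$, the exceptional one if it exists. For each $c\neq c_0$ make the layers $V^s$, $s\in c$, equal. They then form columns at $i$, which we shift to $c_0$. Now all non-empty layers are cube tiling codes, and we turn them into one and the same simple code.
\qed

\subsection{Covers}

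Let the box of a word $q$ lie in the region of a code $V$. The {\it cover} of $q$ in $V$ is the set $C$ of words of $V$ which meet $q$. For $w\in C$ and each $i$, either $w_i=q_i$, and we say that $w$ {\it agrees} with $q$ at $i$, or $w_i\notin\cl{q_i}$. A position is {\it fixed} for $q$ if all words of $C$ agree with $q$ there. The number of the remaining positions is the {\it dimension} of the cover.

If $C$ contains a column at $i$, we can shift it to the class $\cl{q_i}$. Only one of the new words meets $q$, so the cover becomes smaller. We call this step a {\it gluing}. Repeating it we {\it reduce} the cover, that is, we reach a cover without columns, called {\it reduced}. A reduction moves only words meeting $q$, and fixed positions stay fixed. To {\it extract} $q$ means to pass by shifts to a code containing $q$.

For a point $\xi$ let $\xi^q\in\breve q$ be obtained by replacing, in every $\xi_i$, the letter of the class $\cl{q_i}$ by $q_i$. Let $\widehat C$ consist of all words obtained from the words $w\in C$ by replacing each letter $w_i=q_i$ by an arbitrary letter of $\cl{q_i}$. Every point $\xi$ lies in exactly one word of $\widehat C$, and this word comes from the word of $C$ containing $\xi^q$. So $\widehat C$ is a cube tiling code.

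\begin{lemat}\label{basic}
Let $C$ be the cover of $q$ in $V$.
\begin{enumerate}
\item[(a)] If $V$ contains a twin of $q$ at $i$, then $i$ is fixed for $q$.
\item[(b)] Suppose that $C$ is layered at $i$ with a class $c\neq\cl{q_i}$. This is so if some word of $C$ differs from $q$ only at $i$. Then for every $s\in c$ the words of $C$ with the $i$th letter $s$ cover the word obtained from $q$ by putting $s$ at the position $i$.
\end{enumerate}
\end{lemat}
\proof
(a) A word of $C$ can be dichotomous to the twin only at $i$, so its $i$th letter is in $\cl{q_i}$.

(b) If $w\in C$ differs from $q$ only at $i$, then the other words of $C$ can be dichotomous to $w$ only at $i$. If $\xi$ lies in the box of the modified word, then the word of $C$ containing $\xi^q$ has the $i$th letter $s$ and contains $\xi$.
\qed

\section{Preliminary results}

\subsection{Dimension three}

The {\it type} of a word is the sequence of the classes of its letters. The types of two words of a code coincide in at least one position.

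\begin{lemat}\label{three}
Every cube tiling code in dimension two is layered. If a cube tiling code $V$ in dimension three is not layered, then there are classes $c_i\subset S_i$ and partitions $c_i=A_i\cup B_i$ into non-empty sets such that $V$ arises from $c_1\times c_2\times c_3$ by shifting some columns at $1$ in $c_1\times A_2\times B_3$, some columns at $2$ in $B_1\times c_2\times A_3$ and some columns at $3$ in $A_1\times B_2\times c_3$. At least one column is shifted at each position.
\end{lemat}
\proof
In dimension two, if two types differ at the first position, then they coincide at the second, and so does every other type.

Let $V$ be three-dimensional and not layered. If any two types coincided in at least two positions, $V$ would be layered. So two types coincide, say, only at the third position. Some type differs from them there, and it must coincide with one of them at the first position and with the other at the second. Name the classes so that these three types are $100$, $010$ and $001$. A type which coincides somewhere with each of them has at least two zeros or equals $111$.

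Suppose that $111$ occurs. The layers belonging to the class $1$ at the third position have a common non-empty region, and they consist of words of the types $111$ and $001$. No layer contains words of both types, as they would not be dichotomous. Thus membership in the region depends only on the letters chosen from the classes $1$, and also only on those chosen from the classes $0$. The region is therefore everything, and $V$ is layered, a contradiction.

Hence each type has at least two zeros. Let $c_1,c_2,c_3$ be the classes named $0$. The layers belonging to a non-zero class are equivalent and consist of words of the type $00$, so they are equal and form columns. Shifting all these columns to the classes $c_i$ gives disjoint columns of $c_1\times c_2\times c_3$. Two disjoint columns of this code at different positions have different letters at the remaining position. We take for $A_2$ the set of second letters of the columns at $1$, define $A_3$ and $A_1$ cyclically, and put $B_i=c_i\setminus A_i$.
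\qed

The words of $(A_1\times A_2\times A_3)\cup(B_1\times B_2\times B_3)$ will be called {\it central}. They use all letters of $c_1,c_2,c_3$. Lemmas \ref{layers} and \ref{three} prove Theorem \ref{main} for $d\leq3$.

Let $q=q_1q_2q_3$, and let $c_i=A_i\cup B_i$ be partitions as above of classes $c_i\neq\cl{q_i}$. The central words together with
$$
\{q_1\}\times A_2\times B_3,\qquad B_1\times\{q_2\}\times A_3,\qquad A_1\times B_2\times\{q_3\}
$$
form a code $N$ which covers $q$. We call it a {\it knot around $q$}. With $Q_i=\cl{q_i}\setminus\{q_i\}$, the {\it gaps} of $N$ are the words of the three {\it blocks}
$$
H_1=Q_1\times A_2\times B_3,\qquad H_2=B_1\times Q_2\times A_3,\qquad H_3=A_1\times B_2\times Q_3 .
$$
A knot together with its gaps is a cube tiling code. Each block is a product of proper subsets of classes. Gaps from different blocks have no letter in common, and their types differ in exactly two positions.

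A three-letter word $h$ is a {\it $k$-companion} of $q$ if $h_k\perp q_k$ and the types of $h$ and $q$ differ at both other positions. Thus $H_k$ consists of $k$-companions of $q$.

\begin{lemat}\label{knot}
\begin{enumerate}
\item[(a)] A reduced cover of $q$ of dimension at most three is either $\{q\}$ or has dimension three and is a knot on its three non-fixed positions.
\item[(b)] A word dichotomous to all words of a knot $N$ is a gap of $N$. Hence, if $N\times y$ is contained in a cube tiling code and $h$ is a gap, then the three positions of $N$ are fixed for $h\times y$.
\item[(c)] If $N$ is a knot around $q$, then $q$ can be extracted from $N\cup H_k$ for each $k$.
\end{enumerate}
\end{lemat}
\proof
(a) Delete the fixed positions from the cover $C$, assume that $C\neq\{q\}$, and use induction on the dimension. If $\widehat C$ is layered at $i$, then its class there is not $\cl{q_i}$. By Lemma \ref{basic}(b) each layer of $C$ is a reduced cover of dimension at most two, hence a single word. Then $C$ is a column, which is impossible.

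So $\widehat C$ is three-dimensional and has the form given in Lemma \ref{three}. A word of a shifted column at $2$ and a word of a shifted column at $3$ have different types, so they come from different words of $C$. They are dichotomous only at the first position, and therefore $c_1\neq\cl{q_1}$. Likewise $c_i\neq\cl{q_i}$ for all $i$. Each column at $i$ of the three families in Lemma \ref{three}, shifted or not, must have the class $\cl{q_i}$, since otherwise it would lie in $C$. Thus $C$ is a knot.

(b) Such a word $x$ is dichotomous to $q$. By cyclic symmetry we may assume that $x_1\perp q_1$. As $x$ is dichotomous to all central words, $x_2x_3$ lies in $A_2\times B_3$ or in $B_2\times A_3$. In the second case $x$ meets a word of $B_1\times\{q_2\}\times A_3$. So $x\in H_1$. For the second assertion, a word meeting $h\times y$ is dichotomous to all of $N\times y$ on the positions of $N$. Its part there is a gap meeting $h$, so it is $h$.

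(c) Let $k=1$. Shift the columns forming $\cl{q_1}\times A_2\times B_3$ to $c_1$. By Lemma \ref{basic}(b) and part (a) we can extract all words $sq_2q_3$, $s\in c_1$. Then we shift their column to $\cl{q_1}$.
\qed

\subsection{Codes which are not strongly equivalent}

\begin{lemat}\label{boundary}
Assume that there are no bad codes in dimension $d$. Let $P,P'$ be equivalent codes in dimension $d$ such that $P\not\approx P'$ and $P$ is contained in a cube tiling code. Then some code strongly equivalent to $P'$ contains a reduced cover $C\neq\{q\}$ of a word $q$, of dimension at most $d-1$.
\end{lemat}
\proof
Replace $P$ and $P'$ by strongly equivalent codes with as many common words as possible. The codes $R=P\setminus P'$ and $R'=P'\setminus P$ are non-empty and equivalent, and no shifts in $R$ and in $R'$ can produce a common word. Complete $R$ to a cube tiling code $R\cup B$. Then $B\neq\emptyset$, because otherwise $R\approx R'$.

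Follow a sequence of shifts from $R\cup B$ to a simple code, updating $R$ and $B$, and stop as soon as some column contains words of both parts. This happens at the latest at the end, since any two words of a simple code are joined by a chain of columns. All shifts made before were shifts in $R$ or in $B$. We obtain $q\in R$ with a twin in $B$. The cover of $q$ in $R'\cup B$ lies in $R'$ and has a fixed position by Lemma \ref{basic}(a). Its reduction is not $\{q\}$.
\qed

Lemmas \ref{knot}(a) and \ref{boundary} give the first part of the next corollary. For the second part, Lemma \ref{layers} provides two equivalent layers which are not strongly equivalent, and we apply Lemma \ref{boundary} to them.

\begin{wn}\label{start}
\begin{enumerate}
\item[(a)] In dimension three, equivalent codes which can be completed to cube tiling codes are strongly equivalent.
\item[(b)] If there are no bad codes in dimension $d-1$, then every bad code in dimension $d$ is strongly equivalent to one containing a reduced cover $C\neq\{q\}$ of a word $q$, of dimension at most $d-2$.
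\end{enumerate}
\end{wn}

\begin{lemat}\label{five}
There are no bad codes in dimensions four and five.
\end{lemat}
\proof
For $d=4$ use Corollary \ref{start}(b) and Lemma \ref{knot}(a). For $d=5$ they show that a bad code $V$ may be assumed to contain $N\times ts$, where $N$ is a knot on the first three positions. By Lemma \ref{knot}(a),(b) we extract $h\times ts$ for all gaps $h$, and we get a slab at $ts$. Now every word whose fifth letter is outside $\cl s$ has its fourth letter in $\cl t$. Let $u\perp u'$ be fifth letters outside $\cl s$. Since $V^u$ and $V^{u'}$ are equivalent, so are $V^{t'u}$ and $V^{t'u'}$ for every $t'\in\cl t$. By Corollary \ref{start}(a), $V^u\approx V^{u'}$. So $V$ is good by Lemma \ref{layers}.
\qed

\subsection{Knots in dimension six}

In this subsection $V$ is a cube tiling code in dimension six, and $[6]=X\cup Y$ with $|X|=|Y|=3$. Words are written as $x\times y$ with $x$ on $X$ and $y$ on $Y$.

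\begin{lemat}\label{gaps}
If $V^y$ contains a knot $N$, then one can obtain a slab at $y$ by shifts which keep all words of $V$ with the $Y$-part $y$. If moreover $y^*\perp y$ and $V^{y^*}$ contains a knot $N^*$, then the words with the $Y$-part $y^*$ can be kept as well.
\end{lemat}
\proof
It suffices to extract $h\times y$, in the required way, for one gap $h$ of $N$ with $h\times y\notin V$. If $y^*$ is not given, all references to it below are to be omitted. By Lemma \ref{knot}(b), the positions $X$ are fixed for $h\times y$. Reduce its cover. We are done unless the result is $h\times M$, where $M$ is a knot around $y$.

For each gap $g\neq y^*$ of $M$ reduce the cover of $h\times g$. By Lemma \ref{knot}(b) this involves only words with the $Y$-part $g$. Call a gap $g$ {\it obstructed} if $g=y^*$ or if the reduction ends with $N_g\times g$, where $N_g$ is a knot around $h$. If some block of $M$ has no obstructed gap, we finish by Lemma \ref{knot}(c). Suppose therefore that each block has one. Numbering the positions of $Y$ by $1,2,3$, we write these gaps as
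$$
g^1=y_1'a_2b_3,\qquad g^2=b_1y_2'a_3,\qquad g^3=a_1b_2y_3',
$$
where $y_i'\perp y_i$, $a_i\perp b_i$, and $a_1a_2a_3\in M$.

Choose a point $\eta$ on $Y$ with $a_i,y_i'\in\eta_i$ for all $i$. None of the four words $y,g^1,g^2,g^3$ contains $\eta$. A letter of $\eta_i$ is in the relation $\perp$ with the $i$th letter of at most one of them. Hence every word containing $\eta$ meets one of the four words and differs from it. (The same count underlies the unextendible product basis of three qubits in \cite{B}.) Let $U$ be the section of the current code at $\eta$. Then $h\in U$, and by Lemma \ref{knot}(b) every word of $U$ is a gap of $N$, a gap of $N^*$, or a gap of some $N_g$. In the last case it is a companion of $h$.

Suppose that $U$ is layered at $i$. The words of $U$ with the $i$th letter $h_i$ are not companions of $h$, so they lie in one block of $N$ and one block of $N^*$. Thus a two-dimensional cube tiling code is contained in a union $(D_1\times D_2)\cup(D_1'\times D_2')$, where all factors are proper subsets of classes. This is impossible, since a point avoiding $D_1$ in the first coordinate and $D_2'$ in the second is not covered.

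So $U$ has the form given in Lemma \ref{three}, and every type in $U$ differs from $c=(c_1,c_2,c_3)$ in at most one position. In particular the central words are not companions of $h$, so they are gaps. They do not fit into one block, hence both $N$ and $N^*$ have a block of the type $c$. The types of the other blocks differ from $c$ in two positions and do not occur in $U$. Thus $h$ has the type $c$, and then no companion of $h$ occurs in $U$ either. So $U$ is simple, a contradiction.
\qed

\begin{lemat}\label{two}
If $V^y$ and $V^g$ both contain knots and $g$ is a companion of $y$, then $V$ is good.
\end{lemat}
\proof
Let $Y=\{4,5,6\}$ and $g_4\perp y_4$. Applying Lemma \ref{gaps} twice, we may assume that $V$ has slabs at $y$ and at $g$. Let $v\in V$ and $v_4\notin\cl{y_4}$. Since $v_Y$ is dichotomous to both $y$ and $g$, we have
$$
v_5\perp y_5,\ v_6\perp g_6\qquad\text{or}\qquad v_5\perp g_5,\ v_6\perp y_6 .
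$$
Call such two-letter words $v_5v_6$ admissible. Each admissible word contains a point which lies in no other admissible word: for the first kind take one with $g_5\in\xi_5$, and for the second one with $y_5\in\xi_5$. So if $u\perp u'$ are fourth letters outside $\cl{y_4}$, then the equivalence of the layers $V^u,V^{u'}$ implies that $V^{uz}$ and $V^{u'z}$ are equivalent for every admissible $z$. By Corollary \ref{start}(a), $V^u\approx V^{u'}$, and Lemma \ref{layers} applies.
\qed

\subsection{Four-dimensional covers}

In this subsection $V$ is a cube tiling code in dimension six, and $C\neq\{q\}$ is a reduced cover of $q$ in $V$ for which the positions $5$ and $6$ are fixed. Let $\alpha(C)\leq3$ be the largest number of positions among $1,2,3,4$ at which a word of $C$ agrees with $q$. The case $\alpha(C)=3$ is described by Lemma \ref{basic}(b). We examine the other cases.

\begin{lemat}\label{one}
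If $\alpha(C)\leq1$, then one can obtain a slab at $q_5q_6$, which consists of words whose types differ from that of $q$ in at least three of the first four positions. Only words with this property are moved.
\end{lemat}
\proof
For the moment delete the last two positions. We claim that $\widehat C$ is the only cube tiling code containing $C$. Put $B=\widehat C\setminus C$. Each word of $B$ has exactly one position $i$ with a letter from $\cl{q_i}$, and this letter is not $q_i$. So a column in $B$ would give a column in $C$, and hence $B$ has no column.

Suppose that $C$ has another completion $B'$. Then $B'\not\approx B$. By Lemmas \ref{boundary} and \ref{knot}(a), $B$ contains $N\times t$, where $N$ is a knot, say on the first three positions. The central words use all letters of their classes, so these classes differ from $\cl{q_1},\cl{q_2},\cl{q_3}$, and therefore $t\perp q_4$. It follows that $N\times q_4\subset C$ and that no word or gap of $N$ has its $i$th letter in $\cl{q_i}$. For a gap $h$, the cover of $h\times q_4$ in $\widehat C$ has dimension at most one by Lemma \ref{knot}(b). It is not a column, for this column would lie in $C$. So $h\times q_4\in C$ for all gaps $h$, and $C$ contains a column. This contradiction proves the claim.

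By the claim, every section of $V$ at a point of the word $q_5q_6$ equals $\widehat C$. Hence for $x\in B$ the first four positions are fixed for $x\times q_5q_6$. We extract these words by Lemma \ref{knot}(a) and obtain the slab $\widehat C\times q_5q_6$.
\qed

\begin{lemat}\label{pair}
If $\alpha(C)=2$, then the positions $1,\dots,4$ can be renumbered so that $C$ contains a word $w=abq_3q_4q_5q_6$ and the set $G=\{g\in C\colon g_1=q_1\}$ has the following properties. Let $G'$ be the set of all twins at $1$ of the words of $G$.
\begin{enumerate}
\item[(a)] If $g\in G$, then $g_2\perp b$ and $g_3\neq q_3$.
\item[(b)] In every cube tiling code containing $C$, the positions $1,2,3$ are fixed for each word of $G'$.
\item[(c)] The set $C\cup G'$ is a code, and it covers every twin of $w$ at $2$.
\end{enumerate}
\end{lemat}
\proof
Choose $w$ of the stated form and let $F=\{f\in C\colon f_2=q_2\}$. Comparison with $w$ gives $g_2\perp b$ for $g\in G$ and $f_1\perp a$ for $f\in F$. After exchanging the positions $1,2$ and the positions $3,4$ if necessary, we are in one of two cases:
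\begin{itemize}
\item[(I)] no word of $F\cup G$ agrees with $q$ at $3$ or at $4$;
\item[(II)] there is $f\in F$ with $f_4=q_4$.
\end{itemize}
In case (II) each $g\in G$ can be dichotomous to $f$ only at $3$, so $g_3\perp f_3$. This proves (a).

(b) Let $p\in G'$ be a twin of $g\in G$, and let $\xi\in\breve p$. Replace the letters of $\cl{q_3}$ in $\xi_3$ and of $\cl{q_4}$ in $\xi_4$ by $q_3$ and $q_4$. The new point is still in $\breve p$. Let $e$ be the word of the cube tiling code which contains it. It suffices to show that $e_1e_2e_3=p_1p_2p_3$ and $\xi\in\breve e$.

By Lemma \ref{basic}(a), $e_1=p_1$. The words $e$ and $w$ can be dichotomous only at $2$, so $e_2\in\cl b$ and $e_2=g_2$. Put
$$
\Gamma=\{v_3v_4\colon v\in G,\ v_2=g_2\}.
$$
This is a code without columns, and $g_3g_4\in\Gamma$. It covers every point $\zeta$ common to the words $e_3e_4$ and $q_3q_4$. Indeed, take a line in the first direction whose second coordinate contains $g_2$ and $q_2$, whose next two coordinates form $\zeta$, and whose last two are $\xi_5,\xi_6$. It meets $e$, so its class is $\cl{q_1}$. The word on it with the first letter $q_1$ meets $q$. Hence it belongs to $G$, and its second letter is $g_2$.

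In case (I) no letter of $\Gamma$ lies in $\cl{q_3}$ or $\cl{q_4}$, so $\Gamma$ covers the whole word $e_3e_4$. By Lemma \ref{knot}(a), $e_3e_4\in\Gamma$, and thus $e_3e_4=g_3g_4$.

In case (II) the words $e$ and $f$ can be dichotomous only at $3$, so $e_3=g_3$. Suppose that $g_4\neq q_4$. All words of $\Gamma$ begin with a letter of $\cl{g_3}$, and the letters $t$ with $g_3t\in\Gamma$ form a proper subset of $\cl{g_4}$. So every fourth coordinate containing $e_4$ and $q_4$ contains a letter of this subset. This forces $e_4\in\cl{g_4}$, that is, $e_4=g_4$.

In both cases $e_3=g_3\notin\cl{q_3}$, and either $e_4=g_4\notin\cl{q_4}$ or $g_4=q_4\in\xi_4$. Therefore $\xi\in\breve e$.

(c) We have $C\cup G'\subset\widehat C$, so this is a code. Let $\xi$ lie in a twin of $w$ at $2$, and let $v\in C$ contain $\xi^q$. Then $v\neq w$, and $v$ can be dichotomous to $w$ only at $2$, so $v_2\in\cl b$. If $v\notin G$, then $v$ contains $\xi$. If $v\in G$, then $v$ or one of its twins at $1$ contains $\xi$.
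\qed

\section{Proofs}

By Lemma \ref{five} it remains to exclude bad codes in dimension six. Throughout this section $d=6$. Note that shifts turn a bad code into a bad code.

\subsection{Extracting words from a bad code}

Lemma \ref{two} allows us to extract every word with three fixed positions and to control which words are moved.

\begin{lemat}\label{ext3}
Let $V$ be bad, let a three-element set $Y$ of positions be fixed for a word $p$, and let $X=[6]\setminus Y$. Choose $k\in X$ and $l\in Y$. Then $p$ can be extracted so that every word $v\in V$ which is moved is of one of the following kinds:
\begin{enumerate}
\item[(i)] $v$ meets $p$;
\item[(ii)] $v_X$ is a $k$-companion of $p_X$, and $v_Y$ meets $p_Y$;
\item[(iii)] $v_Y$ is an $l$-companion of $p_Y$, and $v_k\neq p_k$.
\end{enumerate}
\end{lemat}
\proof
Reduce the cover of $p$. We may assume that the result is $N\times p_Y$, where $N$ is a knot around $p_X$. By Lemma \ref{knot}(c) it suffices to extract $h\times p_Y$ for each gap $h$ in the block of $N$ consisting of $k$-companions of $p_X$.

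Reduce the cover of $h\times p_Y$. Its words are of the kind (ii) by Lemma \ref{knot}(b). Suppose that the result is $h\times M$, where $M$ is a knot around $p_Y$. For each gap $g$ in the block of $M$ consisting of $l$-companions of $p_Y$, reduce the cover of $h\times g$. Its words have the $Y$-part $g$, and their $k$th letter is not $p_k$ because $h_k\perp p_k$. So they are of the kind (iii). This reduction cannot end with a knot: together with $N\times p_Y$ it would make the code good, by Lemma \ref{two}. Thus all the words $h\times g$ are extracted, and Lemma \ref{knot}(c) yields $h\times p_Y$. These steps keep $N\times p_Y$ and the words $h'\times p_Y$ obtained earlier.
\qed

\begin{lemat}\label{ext4}
Let $V$ be bad, let $q$ be a word, and let $j\neq k$. Suppose that $V$ contains a twin of $q$ at $k$, and a word $u$ such that $u_j\perp q_j$, $u_k\not\perp q_k$ and $u_i=q_i$ for $i\neq j,k$. Then $q$ can be extracted while keeping every $v\in V$ such that $v_i\in\cl{q_i}$ for all $i\neq k$.
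\end{lemat}
\proof
Let $j=5$ and $k=6$. Call the words to be kept {\it protected}. The twin of $q$ and the word $u$ are among them. As long as these two are present, the position $6$ is fixed for $q$ by Lemma \ref{basic}(a). So is the position $5$, since a word with the sixth letter $q_6$ which meets $q$ can be dichotomous to $u$ only at $5$. In particular, no protected word other than $q$ meets $q$. We may therefore assume that the cover $C$ of $q$ is reduced and $C\neq\{q\}$. We use the following step.

\smallskip
$(*)$ {\it Let a word $w$ of the current code meet $q$ and differ from $q$ in at most two positions, one of which is $i\leq4$. Suppose that $5$ and $6$ are fixed for all twins of $w$ at $i$. Then, keeping the protected words, we can extract the word obtained from $w$ by putting $q_i$ at the position $i$.}

\smallskip
Indeed, apply Lemma \ref{ext3} to each twin $p$ in turn, with $Y=\{i,5,6\}$, $l=i$ and any position of $X$. Words of the kinds (i) and (iii) have their $i$th letter in $\cl{w_i}$, so they are not protected. The type of a word of the kind (ii) differs from that of $p$ at two positions of $X$, while $p$ differs from $q$ in at most one of them. So it is not protected either. Further, a word with the $Y$-part $sq_5q_6$, where $s\perp p_i$, is of none of the three kinds. Hence $w$ and the covers of the other twins are kept. We obtain the column through $w$ at $i$ and shift it to $\cl{q_i}$. This proves $(*)$.

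\smallskip
If $\alpha(C)=3$, then some $w\in C$ differs from $q$ at one position only. By Lemma \ref{basic}(b), the step $(*)$ applies to $w$ and yields $q$. This argument does not need $C$ to be reduced.

If $\alpha(C)\leq1$, then Lemma \ref{one} gives a slab at $q_5q_6$ which contains no protected word, and no protected word is moved. By Lemma \ref{five} the slab can be turned into a simple one containing $q$.

Let $\alpha(C)=2$, and take $w$ and $G'$ from Lemma \ref{pair}. Extract the words $p\in G'$ one by one, using Lemma \ref{ext3} with $Y=\{1,2,3\}$, $k=6$ and $l=2$. Words of the kinds (i) and (iii) have their second letter in $\cl b$, and words of the kind (ii) have their fifth letter outside $\cl{q_5}$. So no protected word is moved. The words of $C\cup G'$ other than $p$ are dichotomous to $p$ and have the sixth letter $q_6$, so they are not moved either. Now the code contains $C\cup G'$. By Lemma \ref{pair}(c), the step $(*)$ applies to $w$ with $i=2$ and yields $aq_2q_3q_4q_5q_6$. We finish as in the case $\alpha(C)=3$.
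\qed

\subsection{Enlarging slabs}

\begin{lemat}\label{fill}
Let a bad code contain a slab $U\times y$, where $U$ is simple, and a word $x\times y'$, where $x\in U$ and $y'$ is a twin of $y$. Then one can obtain the slab $U\times y'$ while keeping all words of the same type as $x\times y$.
\end{lemat}
\proof
List the words of $U$, beginning with $x$, so that each later word is a twin of an earlier one. When the turn of $x'\neq x$ comes, the word $x'\times y'$ has twins in the code at two different positions: $x'\times y$ and an earlier word of $U\times y'$. Apply Lemma \ref{ext4}.
\qed

\begin{lemat}\label{slab}
A bad code has no slab of dimension three, four or five. Consequently, in a bad code every reduction of a cover of dimension at most three ends with a single word.
\end{lemat}
\proof
A code with a five-dimensional slab is layered, hence good. So it suffices to show that in a bad code a slab of dimension $n\in\{3,4\}$ leads to a slab of dimension $n+1$.

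Let the slab lie at $tz$, where $t$ is a letter at a position $j$ and $z$ has $5-n\leq2$ letters. Suppose that there are slabs at $sz$ for all $s$ in a set $D$ with $t\in D\subsetneq\cl t$, and let $t'\in\cl t\setminus D$. We shall add $t'$ to $D$. When $D$ reaches $\cl t$, we have a slab at $z$.

Consider the words $x\times sz'$ of the code for which $sz'$ meets $t'z$. Each of them is dichotomous to all words of the slab at $tz$, so $s=t'$. Suppose that in none of them does $z'$ agree with $z$ at any position. Then membership in their boxes does not depend on the letters chosen from the classes of $z$. They therefore cover all points $\xi$ with $t'\in\xi_j$, and the code is layered at $j$. This is impossible. So there is a word $v=x\times t'z'$ in which $z'$ meets $z$ and differs from it in at most one position.

By Theorem \ref{main} in dimension $n$, turn all slabs at $sz$, $s\in D$, into the simple code $U$ containing $x$. If $z'$ differs from $z$ at a position $k$, apply Lemma \ref{ext4} to each twin of $v$ at $k$, with $u=x\times tz$. This keeps the slabs, the word $v$ and the twins extracted earlier. Then shift the resulting column to $\cl{z_k}$. In either case the code now contains $x\times t'z$, and Lemma \ref{fill} gives the slab at $t'z$ while keeping the others.

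The last assertion follows from Lemmas \ref{knot}(a) and \ref{gaps}.
\qed

\subsection{Proof of Theorem \ref{main}}

Suppose that there is a bad code $V$. By Corollary \ref{start}(b) we may assume that it contains a reduced cover $C\neq\{q\}$ of a word $q$ for which $5$ and $6$ are fixed. We shall produce a three-dimensional slab, contradicting Lemma \ref{slab}.

Lemmas \ref{one} and \ref{slab} exclude $\alpha(C)\leq1$. If $\alpha(C)=3$, then by Lemma \ref{basic}(b) the layers of $C$ are reduced covers of dimension at most three. By Lemma \ref{slab} they are single words, so $C$ is a column, which is impossible. Hence $\alpha(C)=2$. Take $w$, $G$ and $G'$ from Lemma \ref{pair}.

The set $G$ is not empty. Otherwise each twin of $w$ at $2$ would have a reduced cover in $C$ with the fixed positions $2,5,6$. It would then belong to $C$ by Lemma \ref{slab}, and $C$ would contain a column. Fix $g\in G$ and put
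$$
w'=ag_2q_3q_4q_5q_6 .
$$

By Lemmas \ref{pair}(b) and \ref{slab}, we can extract the words of $G'$ by reducing their covers. This keeps $C$. By Lemma \ref{pair}(c), the positions $2,5,6$ are now fixed for all twins of $w$ at $2$. Reducing their covers, which are pairwise disjoint, we extract all these twins except $w'$. Thus the code contains all twins of $w'$ at $2$.

The cover of $w'$ also reduces to a single word. It contains $g$, which differs from $w'$ at the positions $1$ and $3$, so the reduction takes at least two gluings. Stop before the last one. At this moment the cover of $w'$ is a column $K$ at some position $k$, and its words differ from $w'$ only at $k$. The preceding gluing has left a column $J$ at some position $j\neq k$, with the class $\cl{w'_j}$, which has a word in common with $K$. Both $j$ and $k$ belong to $\{1,3,4\}$.

Let $\Pi$ be the set of words which have the type of the words of $K$ and coincide with $w'$ outside $j$ and $k$. Every word of $\Pi\setminus(J\cup K)$ has a twin at $k$ in $J$ and a twin at $j$ in $K$. By Lemma \ref{ext4} we extract all these words, keeping the words of $\Pi$ already present and the twins of $w'$ at $2$. Next we shift the columns of $\Pi$ at $k$ to the class $\cl{w'_k}$. This gives a simple two-dimensional slab on the positions $j,k$ which contains $w'$. Lemma \ref{fill}, applied to each twin of $w'$ at $2$, extends it to a slab on the positions $2,j,k$. This is the required contradiction.
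\qed

\section{Some consequences and open problems}

\subsection{Some consequences of Theorem \ref{main}}

We first record the geometric form of the theorem.

\begin{wn}\label{torus}
Let $d\leq6$ and $m_1,\dots,m_d\geq2$. Any two tilings of $\er^d/(m_1\zet\times\dots\times m_d\zet)$ by translates of the unit cube can be joined by a continuous motion in which columns slide along their axes, one at a time.
\end{wn}

Let $n=(2r+1)m$ with $m\geq2$. An $r$-perfect code in $\zet_n^d$ in the maximum metric is a cube tiling code over the alphabet $\zet_n$, with the cosets of $(2r+1)\zet_n$ as classes. So for $d\leq6$ any two such perfect codes are connected by shifts of columns. Previously this was known for $n=4r+2$.

Having all periods at our disposal, we can also say something about tilings which are not periodic.

\begin{wn}
Let $d\leq6$. Every finite family of cubes of an arbitrary cube tiling of $\er^d$ occurs in a tiling obtained from $[0,1)^d+\zet^d$ by finitely many shifts of periodic families of columns.
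\end{wn}
\proof
Each cube of a tiling $[0,1)^d+T$ contains exactly one point of $\zet^d$. Let $T_n\subset T$ correspond to the cubes containing the points of $\{-n,\dots,n\}^d$, and let $m=2n+1$. Coordinates of vectors of $T_n$ differ by less than $m$. By Keller's theorem, $T_n$ taken modulo $m$ is a code, and it has $m^d$ words. Thus $[0,1)^d+T_n+m\zet^d$ is a tiling, and for large $n$ it contains the given family. Apply Corollary \ref{torus}.
\qed

Finally, no choice of periods extends the theorem to dimension eight.

\begin{st}\label{eight}
If $d\geq8$ and each alphabet $S_i$ has at least two classes, then there is a bad code for all $m_1,\dots,m_d\geq2$.
\end{st}
\proof
Mackey \cite{M} constructed a cube tiling code $M\subset\{0,1,2,3\}^8$, with the classes $\{0,2\}$ and $\{1,3\}$, which contains no twins. For $i\leq8$ map one class of $S_i$ onto $\{0,2\}$ and another onto $\{1,3\}$. The preimage $V$ of $M$ is a code which covers all points. A column in $V$ would give twins in $M$, so $V$ admits no shift and is bad. For $d>8$ take the product of $V$ with a simple code. Its section at a fixed point of the last $d-8$ positions is $V$. A shift either leaves this section unchanged or is a shift in it, so the section never becomes simple.
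\qed

\subsection{Open problems}

Theorem \ref{main} and Statement \ref{eight} answer Question 1 in every dimension except one.

\medskip
{\bf Problem 1.} Are all cube tiling codes in dimension seven strongly equivalent? Does the answer depend on the periods?

\medskip
Our proof does not extend to $d=7$ for two reasons. Corollary \ref{start}(b) then leads to five-dimensional covers, for which we have no counterpart of Lemmas \ref{one} and \ref{pair}. Moreover, the gaps of a knot have four-dimensional covers, which need not be knots, so the argument of Lemma \ref{gaps} breaks down.

The number of shifts used in our proof grows with the periods. A positive answer to the next question would remove periodicity altogether.

\medskip
{\bf Problem 2.} Let $d\leq6$. Can every cube tiling of $\er^d$ be turned into $[0,1)^d+\zet^d$ in a bounded number of rounds, if in one round any family of disjoint columns may be shifted?

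\end{document}
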